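\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\LE}{\mathsf{LE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A Short Proof of Optimal Price Discrimination\\ for Randomized Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bilateral trade with an intermediary who knows the buyer's type and decides what the seller learns about it. Ko and Munagala showed that when the buyer has a private value and a private deadline (the FedEx problem), there is a signaling scheme under which trade always takes place and the seller earns no more than without signaling. Their proof combines a structure theorem for optimal randomized auctions with the Envelope Theorem.

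We give a one-page proof that needs neither. A greedy construction shows that the payments a seller can collect are described by one linear inequality for each chain of types, and the dual of the resulting linear program is the signaling scheme. The proof covers public budgets at the same time, and it remains valid when deadlines are only partially ordered. Two short supplements show that the explicit algorithms of Ko and Munagala are optimal, and that optimal signaling is possible for private budgets under ex-post individual rationality, as they conjectured.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In bilateral trade, a seller offers one item to a buyer whose type is drawn from a known prior. A seller who maximizes revenue will usually exclude some types, so part of the gain from trade is lost.

\medskip\noindent{\bf Price Discrimination via an Intermediary.}
An intermediary who observes the type can recover this loss by sending the seller a signal before the auction is chosen. Since the seller is free to disregard the signal, the most the buyer can hope for is that trade always occurs while revenue stays at its original level. Bergemann, Brooks, and Morris~\cite{BBM} proved that this \emph{buyer optimal} outcome is attainable when the type is just a value. Ko and Munagala~\cite{KM} proved the same for a buyer with a public budget and, as their main result, for a buyer with a private deadline.

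With deadlines, the optimal auction may need exponentially many lotteries~\cite{FGKK,SSW}, and the difficulty is to compare its revenue with that of the signals. The proof in~\cite{KM} passes to a program with a continuum of constraints and applies Myerson's payment identity. It then brings an optimal solution into a normal form by repeatedly aligning and flattening the allocation curves of different deadlines. Finally it uses the Envelope Theorem to follow the optimal revenue as signals are removed from the prior in continuous time. This suggests a question:
\begin{quote}
Can buyer optimality be proved without finding out what the optimal auction looks like?
\end{quote}
We show that it can.

\subsection{Our Results}

Our main contribution is a short proof of the theorem of Ko and Munagala (Theorem~\ref{thm:main}). As in their work, the prior is an arbitrary finitely supported distribution, the seller may use any randomized auction, and every signal has an optimal auction that is a posted price accepted by all its types. The whole proof is in Section~\ref{sec:main}, and the only outside result it uses is finite linear programming duality.

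The idea is to fix the payments and solve for the allocations. Consider a chain of types whose values and deadlines increase. If a type of value $v$ is to pay $\Delta$ more than its predecessor, its allocation probability must be larger by at least $\Delta/v$. These increments can total at most $1$, so each chain gives a linear inequality on the payments. The coefficients of this inequality, once normalized, form an equal revenue distribution on the chain. A greedy construction shows that these inequalities are the only obstacles to collecting given payments. Optimal revenue is therefore the value of a linear program with one constraint per equal revenue signal, and an optimal dual solution splits the prior into such signals without changing the revenue.

\paragraph{Further Consequences.}
The same proof allows a public budget together with the deadlines, and it allows partially ordered deadlines. Two further results use the greedy construction and are not needed for the main theorem. Theorem~\ref{thm:algorithm} shows that the particular schemes computed in~\cite{KM} are buyer optimal, so the algorithmic form of their results is retained. Theorem~\ref{thm:expost} proves the conjecture in~\cite[Section~6]{KM} on private budgets with ex-post individual rationality.

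\subsection{Related Work}

The closest work is~\cite{KM}, and we know of no other proof of its theorem on deadlines. Equal revenue signals come from~\cite{BBM}. Ko and Munagala placed them on one particular chain, the lower envelope, and Lemma~\ref{lem:signal} below is essentially their telescoping argument~\cite[Section~4.2]{KM}. What we add is its converse for the family of all chains (Lemma~\ref{lem:payments}), and the observation that duality then finishes the proof.

Market segmentation is an instance of Bayesian persuasion~\cite{KG}, where duality is an established tool~\cite{DM}. Linear programs for segmentation with posted prices appear in Cummings \emph{et al.}~\cite{CDHW} and Deng \emph{et al.}~\cite{DLTZ}.

On the side of auction design, the FedEx problem is due to Fiat \emph{et al.}~\cite{FGKK}, and its partially ordered version to Devanur \emph{et al.}~\cite{DGSSW}. Computing payments from allocations along paths of incentive constraints is classical~\cite{Rochet,Vohra}. Our construction follows this idea with the two roles exchanged. It also shows that only downward incentive constraints affect the optimal revenue, a phenomenon that Yang~\cite{Yang} established for a broad class of one-dimensional screening problems.

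\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:algorithm} treats the explicit algorithm, and Section~\ref{sec:private} treats private budgets.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Optimal Auctions with Deadlines and a Public Budget}

The prior $\G$ is a distribution with finite support $T$. A type $t\in T$ consists of a value $v_t>0$ and a deadline $d_t\in\{1,\dots,k\}$. There is also a public budget $b\in(0,\infty]$. The FedEx problem is the case $b=\infty$, and the public budget setting is the case $k=1$.

An \emph{auction} gives each type $t$ an \emph{option} $(x_t,p_t)$, consisting of an allocation probability $x_t\in[0,1]$ and a payment $0\le p_t\le b$. It is convenient to add a dummy type $0\notin T$ with $v_0=d_0=0$ and option $(x_0,p_0)=(0,0)$. Type $t$ \emph{can report} $s\in T\cup\{0\}$ if $d_s\le d_t$, and the auction must satisfy
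\begin{equation}
v_tx_t-p_t\ \ge\ v_tx_s-p_s\qquad\text{whenever $t$ can report $s$.}\tag{IC}
\end{equation}
The case $s=0$ is individual rationality (IR). We regard distributions as vectors, so the revenue under a distribution $\theta$ is $\theta\cdot p$. Let $\R(\theta)$ be its maximum over all auctions. As in~\cite{KM}, the seller breaks ties in favor of social welfare, which is $\sum_t\theta(t)v_tx_t$.

\paragraph{Remark.}
Types of probability zero do not matter. An auction extends to a new type by giving it its favorite option among the types it can report, since this makes no new option available to anyone. In particular, our definition is equivalent to the programs in~\cite{KM}, which are written on a full grid of values and deadlines.

\subsection{Price Discrimination}

A \emph{signaling scheme} $\Theta=\{(\omega_h,\theta_h)\}$ is a decomposition $\G=\sum_h\omega_h\theta_h$ of the prior into distributions $\theta_h$, called \emph{signals}, with positive weights summing to $1$. The seller runs an optimal auction for each signal. Write $\R(\Theta)=\sum_h\omega_h\R(\theta_h)$ for the resulting revenue, $\SW(\Theta)$ for the social welfare, and $\CS(\Theta)=\SW(\Theta)-\R(\Theta)$ for the consumer surplus.

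Welfare is at most $\SW^*(\G)=\sum_t\G(t)v_t$. Also $\R(\Theta)\ge\R(\G)$, because the seller could run the same auction for all signals. Thus $\CS(\Theta)\le\SW^*(\G)-\R(\G)$, and $\Theta$ is \emph{buyer optimal} if equality holds.

\section{Main Result: Signaling with Private Deadlines}
\label{sec:main}

\subsection{Equal Revenue Signals on Chains}

Write $s\prec t$ if $v_s<v_t$ and $d_s\le d_t$. This relation is transitive, and $0\prec t$ for every $t\in T$.

\begin{definition}[Chain Signals]
\label{def:chain}
A \emph{chain} $C$ is a nonempty sequence $c_1\prec\dots\prec c_m$ of types in $T$. Let $w_1<\dots<w_m$ be their values, and put $w_{m+1}=\infty$. The \emph{signal} and the \emph{price} of $C$ are
\[
\theta_C(c_i)=\frac{w_1}{w_i}-\frac{w_1}{w_{i+1}}\quad(1\le i\le m),
\qquad\qquad r_C=\min\{w_1,b\}.
\]
\end{definition}

The masses $\theta_C(c_i)$ are positive and sum to $1$. For any $q\in\mathbb{R}^T$, with the conventions $c_0=0$ and $q_0=0$, regrouping terms gives
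\begin{equation}
\label{eq:parts}
\theta_C\cdot q\ =\ w_1\sum_{i=1}^m\frac{q_{c_i}-q_{c_{i-1}}}{w_i}.
\end{equation}

\subsection{Optimal Auction for Signals}

\begin{lemma}
\label{lem:signal}
Every auction satisfies $\theta_C\cdot p\le r_C$ for every chain $C$. Hence posting the price $r_C$, which every type in $C$ accepts, is an optimal auction for $\theta_C$.
\end{lemma}

\begin{proof}
Since $c_i$ can report $c_{i-1}$, (IC) gives $p_{c_i}-p_{c_{i-1}}\le w_i(x_{c_i}-x_{c_{i-1}})$. Substituting in~\eqref{eq:parts},
\begin{equation}
\label{eq:telescope}
\theta_C\cdot p\ \le\ w_1x_{c_m}.
\end{equation}
This is at most $w_1$. Also $\theta_C\cdot p\le b$, as no payment exceeds $b$.
\end{proof}

\subsection{Characterization of Payments}

The next lemma is the converse. Its proof lets each type take the best option created so far and, if that option is too cheap, buy more allocation probability at a unit price equal to its own value.

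\begin{lemma}
\label{lem:payments}
If $q\in\mathbb{R}^T$ satisfies $\theta_C\cdot q\le r_C$ for every chain $C$, then some auction has $p_t\ge q_t$ for all $t\in T$.
\end{lemma}

\begin{proof}
Process the types in increasing order of value. For type $t$, choose a \emph{parent} $\pi(t)$ that maximizes $v_tx_s-p_s$ over all $s\prec t$, including $s=0$, and set
\begin{equation}
\label{eq:greedy}
p_t=\max\{q_t,\ p_{\pi(t)}\},\qquad\qquad x_t=x_{\pi(t)}+\frac{p_t-p_{\pi(t)}}{v_t}.
\end{equation}
Then $p_t\ge q_t$, and $t$ is indifferent between its own option and its parent's.

\emph{Incentive compatibility.} Suppose $t$ can report $s$. We prove (IC) by induction on $v_s$. If $v_s<v_t$, then $s\prec t$, and (IC) holds by the choice of $\pi(t)$. If $v_s\ge v_t$, the option of $s$ is that of $\pi(s)$ plus a nonnegative amount of probability at unit price $v_s\ge v_t$. So $t$ likes it no more than the option of $\pi(s)$, to which the induction hypothesis applies because $\pi(s)\prec s$.

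\emph{Feasibility.} One-element chains give $q_t\le b$, so~\eqref{eq:greedy} maintains $0\le p_t\le b$ and $x_t\ge0$. To bound $x_t$ from above, follow the path $0,\dots,\pi(\pi(t)),\pi(t),t$. If the payment never rises along it, then $x_t=0$. Otherwise the types at which it rises form a chain $C=(c_1,\dots,c_m)$. At $c_i$ the payment rises from $q_{c_{i-1}}$ to $q_{c_i}$, and at every other step the option is unchanged. By~\eqref{eq:greedy} and~\eqref{eq:parts},
\[
x_t=\sum_{i=1}^m\frac{q_{c_i}-q_{c_{i-1}}}{w_i}=\frac{\theta_C\cdot q}{w_1}\le1.\qedhere
\]
\end{proof}

\subsection{Revenue Preservation}

\begin{theorem}[Buyer optimality for deadlines and public budgets]
\label{thm:main}
For every prior $\G$ and every $b\in(0,\infty]$, there is a signaling scheme $\Theta$ with
\[
(1)\ \ \SW(\Theta)=\SW^*(\G);\qquad(2)\ \ \R(\Theta)=\R(\G);\qquad(3)\ \ \CS(\Theta)=\SW^*(\G)-\R(\G).
\]
It has at most $|T|$ signals, and for each of them a posted price that always sells is optimal.
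\end{theorem}

\begin{proof}
We have
\[
\R(\G)\ =\ \max_{q\in\mathbb{R}^T}\Big\{\G\cdot q\ :\ \theta_C\cdot q\le r_C\text{ for all chains }C\Big\}
\ =\ \min_{\omega\ge0}\Big\{\sum_C\omega_Cr_C\ :\ \sum_C\omega_C\theta_C=\G\Big\}.
\]
The first equality is Lemmas~\ref{lem:signal} and~\ref{lem:payments}, and the second is linear programming duality. Take a basic optimal solution $\omega$, which has at most $|T|$ nonzero entries. They sum to $1$ because $\G$ and all $\theta_C$ are distributions, so $\Theta=\{(\omega_C,\theta_C):\omega_C>0\}$ is a signaling scheme. By Lemma~\ref{lem:signal}, the price $r_C$ is optimal for $\theta_C$ and always sells. This gives~(1), and it gives $\R(\Theta)=\sum_C\omega_Cr_C=\R(\G)$, which is~(2). Subtracting yields~(3).
\end{proof}

\begin{example}
Let $b=\infty$, and let the types $(v,d)=(1,2),(2,1),(3,2)$ have probabilities $\frac29,\frac49,\frac39$. From $q=(\frac12,2,2)$, rule~\eqref{eq:greedy} builds the randomized auction with options $(\frac12,\frac12),(1,2),(1,2)$ and revenue $\frac53$. The prior is the uniform mixture of the signals of the chains $\{(1,2),(3,2)\}$, $\{(2,1),(3,2)\}$ and $\{(2,1)\}$. Their prices $1,2,2$ also average to $\frac53$, so both the auction and the scheme are optimal.
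\end{example}

\paragraph{Discussion.}
The proof uses only that the order on deadlines is reflexive and transitive. Theorem~\ref{thm:main} therefore also holds for the single-minded buyers of~\cite{DGSSW}, whose service levels are partially ordered. In that setting the menu complexity of optimal auctions is unbounded already for three levels~\cite{DGSSW}.

\section{The Lower Envelope Algorithm}
\label{sec:algorithm}

The proof of the main theorem is complete. We now show that the specific schemes of~\cite{KM} are buyer optimal as well. This section uses the total order on deadlines.

\subsection{Signaling Algorithm}

\begin{definition}[Lower Envelope~\cite{KM}]
For a nonempty set $S\subseteq T$, let $\LE(S)$ consist of those $t\in S$ for which no $s\in S$ has $v_s\le v_t$ and $d_s>d_t$.
\end{definition}

Any two members of $\LE(S)$ are comparable under $\prec$, so $\LE(S)$ is a chain $E=(e_1,\dots,e_m)$. Let $w_1<\dots<w_m$ be its values, and put $e_0=0$ and $w_{m+1}=\infty$.

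The algorithm keeps a residual vector $f$, initially $\G$. While $f\neq0$, it takes the lower envelope $E$ of the support of $f$ and the largest $\omega$ with $f-\omega\theta_E\ge0$. It outputs $(\omega,\theta_E)$ and subtracts $\omega\theta_E$ from $f$. Each step shrinks the support, so the result is a signaling scheme with at most $|T|$ signals. This is Algorithm~2 of~\cite{KM}. For $k=1$ it is their Algorithm~1, which goes back to~\cite{BBM}.

\begin{observation}
\label{obs:envelope}
The least value in $S$ is $w_1$. Further, for $s\in S$ and $1\le i\le m$:
\[
\text{(a) if $v_s<w_{i+1}$, then $d_s\le d_{e_i}$;}\qquad\qquad
\text{(b) if $e_i\prec s$, then $v_s\ge w_{i+1}$.}
\]
\end{observation}

\begin{proof}
Among the types in $S$ of value at most $v_s$, any one with the latest deadline lies in $E$. This gives the first claim and~(a). If $e_i\prec s$ and $v_s<w_{i+1}$, then by~(a) all types of value at most $v_s$ have deadline at most $d_{e_i}\le d_s$. So $s\in E$, contradicting $w_i<v_s<w_{i+1}$.
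\end{proof}

\subsection{Revenue Preservation in the Algorithm}

Lemmas~\ref{lem:signal} and~\ref{lem:payments} do not involve the prior, so they apply with $S$ in place of $T$.

\begin{lemma}
\label{lem:tight}
Let $E=\LE(S)$. For every auction on $S$, there is an auction on $S$ that charges each type at least as much and satisfies $\theta_E\cdot p\ge r_E$.
\end{lemma}

\begin{proof}
The auctions that charge each type at least as much form a compact set. Choose one that maximizes $\sum_tp_t$. Rebuilding it by~\eqref{eq:greedy} with $q=p$ leaves the payments unchanged, by maximality. So we may assume that every type $t$ is indifferent between its option and that of a parent $\pi(t)\prec t$.

To \emph{upgrade} $e_i$ means to add $(\varepsilon,\varepsilon w_i)$ to its option, for a small $\varepsilon>0$. This keeps the utility of $e_i$ fixed and makes its option no more attractive to types of value at most $w_i$. By maximality no upgrade yields an auction. Hence for each $i\geq 1$,
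\begin{equation}
\label{eq:blocked}
x_{e_i}=1,\quad\text{or}\quad p_{e_i}=b,\quad\text{or some $t\succ e_i$ likes the option of $e_i$ as much as its own.}
\end{equation}

We claim that $e_{i+1}$ is indifferent between its option and that of $e_i$, for $0\le i<m$. For $i=0$ this holds because $\pi(e_1)=0$. For $i\ge1$, let $s=\pi(e_{i+1})$ and consider the affine function
\[
g(z)=(zx_s-p_s)-(zx_{e_i}-p_{e_i}).
\]
By Observation~\ref{obs:envelope}(a), $e_i$ can report $s$, so $g(w_i)\le0$. If the claim fails, then $g(w_{i+1})>0$. It follows that $x_{e_i}<x_s\le1$ and $p_{e_i}<p_s\le b$, and that $g>0$ on $[w_{i+1},\infty)$. Every $t\succ e_i$ can report $s$, and $g(v_t)>0$ by Observation~\ref{obs:envelope}(b). This contradicts~\eqref{eq:blocked}.

By the claim, \eqref{eq:telescope} is an equality for $E$. If $x_{e_m}=1$, then $\theta_E\cdot p=w_1\ge r_E$, as required. Otherwise $p_{e_m}=b$ by~\eqref{eq:blocked}, since by Observation~\ref{obs:envelope}(b) there is no $t\succ e_m$. Now $e_m$ pays the most and, by Observation~\ref{obs:envelope}(a), can report every type. So (IC) gives $x_t\le x_{e_m}<1$ for all $t$. By~\eqref{eq:telescope}, $\theta_C\cdot p$ is then strictly below the least value of $C$, for every chain $C$. Any payment below $b$ could thus be raised slightly while keeping the hypothesis of Lemma~\ref{lem:payments}, contradicting maximality. So all payments equal $b$, and $\theta_E\cdot p=b\ge r_E$.
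\end{proof}

\begin{theorem}[Buyer optimality of the algorithm]
\label{thm:algorithm}
The scheme $\Theta$ output by the lower envelope algorithm has all the properties in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Write $\R(f)=\max f\cdot p$ also for nonnegative vectors $f$. Consider a step from $f$ to $f'=f-\omega\theta_E$. Take an auction on the support of $f$ that is optimal for $f'$, and apply Lemma~\ref{lem:tight} to it. The resulting payments give
\[
\R(f)\ \ge\ f'\cdot p+\omega\,\theta_E\cdot p\ \ge\ \R(f')+\omega r_E.
\]
Since $r_E=\R(\theta_E)$, summing over the steps yields $\R(\G)\ge\R(\Theta)$. The reverse inequality holds for every scheme, and the remaining properties follow from Lemma~\ref{lem:signal}.
\end{proof}

\section{Optimal Signaling for Private Budgets with Ex-post IR}
\label{sec:private}

Now let a type $t$ consist of a value $v_t>0$ and a private budget $b_t>0$. As in~\cite{KM}, the buyer cannot over-report the budget. So $b_t$ takes the place of $d_t$ in (IC) and in the relation $\prec$, and there is no public budget. With interim IR, buyer optimal schemes need not exist~\cite[Section~5]{KM}. We use ex-post IR in its usual sense (see, e.g.,~\cite{CM}): the buyer pays only on receiving the item, and then pays at most $z_t=\min\{v_t,b_t\}$. For the expected payment $p_t$ this means $p_t\le z_tx_t$. Given IR, it amounts to the additional constraint
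\begin{equation}
\label{eq:expost}
p_t\le b_tx_t.
\end{equation}
The remark in Section~\ref{sec:prelim} on types of probability zero still applies.

\begin{theorem}[Buyer optimality for private budgets]
\label{thm:expost}
For private budgets with ex-post IR, every finitely supported prior has a signaling scheme with all the properties in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Redefine a chain as a sequence $c_1,\dots,c_m$ of types with nondecreasing budgets such that the numbers $w_1=z_{c_1}$ and $w_i=v_{c_i}$ for $i\ge2$ strictly increase. There are finitely many chains. Put $r_C=w_1$, and define $\theta_C$ by the formula in Definition~\ref{def:chain}, adding the two masses if $c_1$ occurs a second time. Identity~\eqref{eq:parts} is unchanged. It suffices to check the two lemmas of Section~\ref{sec:main}, since the duality argument then applies verbatim.

The proof of Lemma~\ref{lem:signal} goes through, with $p_{c_1}\le z_{c_1}x_{c_1}$ as the first inequality. Every type in $C$ has value and budget at least $w_1$, and so accepts the price $r_C$.

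For Lemma~\ref{lem:payments}, add a separate auxiliary type $s'$ for each $s\in T$ with $q_s>0$. It has value $z_s$, budget $b_s$ and $q_{s'}=q_s$, and its parent is fixed to be $0$. Rule~\eqref{eq:greedy} gives it the option $(q_s/z_s,q_s)$, which satisfies~\eqref{eq:expost}. Process the types of $T$ as before, allowing auxiliary types as parents. The same induction shows that each $t\in T$ satisfies (IC) against all types it can report, auxiliary ones included.

Next we check~\eqref{eq:expost} for $t\in T$. If $t$ keeps its parent's option, it inherits~\eqref{eq:expost}, since $b_t\ge b_{\pi(t)}$. Otherwise $p_t=q_t>0$. Then $t'$ exists and has the same payment, so (IC) gives $x_t\ge x_{t'}=p_t/z_t\ge p_t/b_t$.

Finally, consider the types $c_1,\dots,c_m$ at which the payment rises on the path from $0$ to $t$. If there are none, $x_t=0$. Only $c_1$ can be auxiliary, and if $c_1=s'$ we replace it by $s$. If $c_1$ is not auxiliary, then $p_{c_1}=v_{c_1}x_{c_1}>0$, so~\eqref{eq:expost} forces $z_{c_1}=v_{c_1}$. In both cases we obtain a chain $C$ in the new sense with $x_t=\theta_C\cdot q/w_1\le1$. Discarding the auxiliary types leaves the required auction.
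\end{proof}

\section{Conclusion}

In each setting above, the limits on the seller's payments are expressed by signals for which an optimal posted price always sells, and duality turns this fact into a buyer optimal scheme. The argument also shows what goes wrong for private budgets with interim IR: the lowest type of a chain may be unable to afford the price $w_1$. It would be interesting to find a rule as explicit as the lower envelope algorithm for partially ordered deadlines, or for private budgets with ex-post IR.

\end{document}
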